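\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
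\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title{Symplectic Galois representations and the inverse Galois problem.\\
Huge image without transvections.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias-de-Reyna, Dieulefait and Wiese proved that an $n$-dimensional symplectic Galois representation modulo~$\ell$ with a suitable maximally induced place has huge image. They assume that the image contains a transvection, that the representation is regular with tame inertia weights at most~$k$, and that $\ell>kn!+1$.

We show that for $n\ge4$ the transvection is not needed, and that $\ell>2k+1$ suffices. If the order of the maximally induced place exceeds $2n+1$ and $\ell>n/2$, then regularity is not needed either, and in this form the bound is sharp. The proof rests on a classification of the finite symplectic groups containing an $(n,p)$-group. As an application, for every even~$n$ and every~$d$, each of the groups $\PSp_n(\FF_{\ell^d})$, $\PGSp_n(\FF_{\ell^d})$ and $\GSp_n(\FF_{\ell^d})$ is a Galois group over~$\QQ$ for a positive density of primes~$\ell$ in any prescribed Chebotarev class.
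\end{abstract}

\section{Introduction}

Let $n$ be even. Following Arias-de-Reyna, Dieulefait and Wiese~\cite{ADW2}, we call a finite subgroup of $\GSp_n(\Fbar_\ell)$ {\em huge} if one of its conjugates contains $\Sp_n(\FF_\ell)$. Theorem~1.5 of~\cite{ADW2} gives conditions under which a Galois representation has huge image. It uses two pieces of information on the image: an $(n,p)$-group in the sense of Khare, Larsen and Savin~\cite{KLS}, and a transvection. The transvection is the harder one to supply. In~\cite{ADSW} it is obtained by level lowering, and only for a set of primes~$\ell$ of density one.

In this article we show that the $(n,p)$-group suffices, for every value of~$p$ (Theorem~\ref{thm:main}). We also replace the bound $\ell>kn!+1$ of~\cite{ADW2} by $\ell>2k+1$.

Some criteria without transvections were already known. Theorem~2.2 of~\cite{KLS} applies when $p$ exceeds a constant depending on~$n$ and the $(n,p)$-group lies in every normal subgroup of index below a second such constant. These constants come from the theorem of Larsen and Pink. Zenteno~\cite{Zen} constructs compatible systems whose residual images avoid the maximal subgroups of geometric type for almost all~$\ell$, and deduces hugeness for $6\le n\le12$; for $n=4$ see~\cite{DZ}. Our result holds in every even dimension $n\ge4$, and it asks no more of the auxiliary primes than~\cite{ADW2} does.

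The application of~\cite{ADW2} to the inverse Galois problem is completed in~\cite{ADSW}. For given $n$ and~$d$, at least one of $\PSp_n(\FF_{\ell^d})$ and $\PGSp_n(\FF_{\ell^d})$ is a Galois group over~$\QQ$ for a positive density of primes~$\ell$. For $n=2$, Dieulefait and Wiese~\cite{DW} obtain $\PSL_2(\FF_{\ell^d})$ for all~$d$ and $\PGL_2(\FF_{\ell^d})$ for odd~$d$. We obtain both groups, and also $\GSp_n(\FF_{\ell^d})$, for all $n$ and~$d$ and inside any Chebotarev class (Theorem~\ref{thm:igp}).

\subsection*{Statement of the results}

Throughout, $V$ is a symplectic space of dimension $n=2m$ over $\Fbar_\ell$, and $n'=\max(2,m)$. The image in $\PGL(V)$ of a group $G\subseteq\GL(V)$ is written $G^\proj$. Let $p\neq\ell$ be a prime. We call $x,y\in\GL(V)$ an {\em $(n,p)$-pair} if $x$ has order~$p$ and
$$yxy^{-1}=x^q$$
for an integer $q$ of order $n$ modulo~$p$. In particular $p\equiv1\pmod n$. The image of a decomposition group at a maximally induced place of order~$p$ contains such a pair.

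Our group theoretic result is the following. Its proof uses the classification of the finite simple groups.

\begin{thm}\label{thm:gp}
Let $\ell$ be odd and let $G\subseteq\GSp(V)$ be a finite group containing an $(n,p)$-pair. Then $G$ is irreducible, and at least one of the following holds.
\begin{enumerate}[1.]
\item There is a decomposition $V=V_1\oplus\dots\oplus V_h$ with $2\le h\le n'$ whose summands are permuted transitively by~$G$.
\item For some finite field $F\subset\Fbar_\ell$, the group $G$ has a normal subgroup conjugate to $\Sp_n(F)$. Then $G$ is huge, and $G^\proj$ is conjugate to $\PSp_n(F)$ or to $\PGSp_n(F)$.
\item One has $p\in\{n+1,2n+1\}$. If $n\ge4$, then $G^\proj$ has a unique minimal normal subgroup~$S$, and the preimage of $S$ in $G$ is irreducible. Either $S\cong\PSL_2(p)$, or $p=n+1$ and $S$ appears in the following table.
$$\begin{array}{c|l}
n& S\\ \hline
4& (\ZZ/2\ZZ)^4,\quad A_6,\quad A_7\ (\ell=7)\\
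6& \PSU_3(3),\quad J_2,\quad A_7\ (\ell=3)\\
10& \PSU_5(2)\\
12& \PSU_3(4),\quad G_2(4),\quad \mathrm{Suz}\ (\ell=3)
\end{array}$$
\end{enumerate}
\end{thm}

For Galois representations we keep the setting of~\cite{ADW2}. The only change is that for $n=2$ we include quadratic fields in~$L_0$.

\begin{setup}\label{setup}
Let $N_1,N_2$ be coprime positive integers and put $N=N_1N_2$. Denote by $L_0$ the number field generated by all fields of degree at most $n'$ that are unramified at the primes not dividing~$N_2$. Fix primes $p$ and $q$ such that $q$ splits completely in $L_0$ and has order $n$ modulo~$p$.
\end{setup}

Tame inertia weights and regularity are recalled in Definition~\ref{defi:weights}. We write $I_v$ for an inertia group at~$v$.

\begin{thm}\label{thm:main}
Assume Set-up~\ref{setup}. Let $k\ge1$, and let $\ell\nmid Npq$ be a prime with
$$\ell>2k+1.$$
Let $\rho:G_\QQ\to\GSp_n(\Fbar_\ell)$ be continuous and unramified outside $Nq\ell$, and suppose that
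\begin{enumerate}[(1)]
\item $\rho(I_q)$ has order~$p$;
\item $\rho(I_v)$ has order prime to $n!$ for every prime $v\mid N_1$;
\item a twist of $\rho$ by a power of the cyclotomic character has tame inertia weights at most~$k$.
\end{enumerate}
Then the image of $\rho$ is huge in each of the following two cases:
\begin{enumerate}[(a)]
\item $n\ge4$ and the twist in (3) is regular;
\item $p>2n+1$ and $\ell>n/2$.
\end{enumerate}
\end{thm}

Condition (1) follows from the hypothesis at $q$ made in~\cite{ADW2}. So for $n\ge4$, case~(a) is Theorem~1.5 of~\cite{ADW2} with the transvection deleted and $kn!+1$ replaced by $2k+1$. Consequently, for $n\ge4$ the transvection can also be deleted from Corollary~1.6 of~\cite{ADW2}, and the exceptional set of density zero in part~(a) of that corollary becomes finite.

The bound on $\ell$ is best possible in case~(b), and best possible up to an additive constant in case~(a).

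\begin{prop}\label{prop:sharp}
Let $n\ge8$ and let $\ell>2n+9$ be a prime with $\ell\equiv1\pmod4$. Define $k$ by $\ell=2k+1$. Then there are data as in Set-up~\ref{setup}, with $p>2n+1$ and $\ell\nmid Npq$, and a representation $\rho$ unramified outside $Nq\ell$ which satisfies (1), (2) and (3) and whose image is not huge. If instead $k$ is defined by $\ell=2k-7$, then the twist in (3) can be taken to be regular.
\end{prop}

For compatible systems one can do without the splitting condition on~$q$. We use the notion of a weakly compatible system from~\cite{BLGGT}. In particular, almost all members are crystalline, and the Hodge--Tate weights are independent of~$\lambda$.

\begin{cor}\label{cor:system}
Let $(\rho_\lambda)_\lambda$ be an $n$-dimensional weakly compatible system of representations of $G_\QQ$, one of whose members is irreducible on every open subgroup. Let $q$ be a prime of order $n$ modulo the prime~$p$. Suppose that, for all but finitely many~$\lambda$, the reduction $\rhobar_\lambda$ takes values in $\GSp_n(\Fbar_\ell)$ and $\rhobar_\lambda(I_q)$ has order~$p$. Suppose also that $p>2n+1$, or that $n\ge4$ and the Hodge--Tate weights are distinct.

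Then, for all but finitely many $\lambda$, the image of $\rhobar_\lambda$ satisfies assertion~2 of Theorem~\ref{thm:gp}, and so is huge.
\end{cor}

We combine this with the lifting theorem of Fakhruddin, Khare and Patrikis~\cite{FKP} and the potential automorphy theorem of~\cite{BLGGT} to obtain our application.

\begin{thm}\label{thm:igp}
Let $n\ge2$ be even and let $d\ge1$. Let $\Omega/\QQ$ be a finite Galois extension and $C$ a conjugacy class of $\Gal(\Omega/\QQ)$. Then there are a finite Galois extension $\Omega'/\QQ$ containing $\Omega$ and a conjugacy class $C'$ above $C$ with the following property. For all but finitely many primes $\ell$ with Frobenius class~$C'$, each of
$$\PSp_n(\FF_{\ell^d}),\qquad\PGSp_n(\FF_{\ell^d}),\qquad\GSp_n(\FF_{\ell^d})$$
is a Galois group over~$\QQ$.
\end{thm}

The theorem can be iterated. Thus, given~$B$, every coprime residue class contains a positive density set of primes $\ell$ for which all these groups with $n,d\le B$ are Galois groups over $\QQ$ simultaneously.

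One expects the groups to occur for every~$\ell$. We do not prove this, nor that they occur for a set of primes of density one. For $n=2$, Wiese~\cite{Wie} derives density one results from Maeda's conjecture. Unlike~\cite{ADSW}, we do not control the number of ramified primes.

Theorem~\ref{thm:gp} is proved in Section~\ref{sec:groups}. Theorem~\ref{thm:main}, Proposition~\ref{prop:sharp} and Corollary~\ref{cor:system} are proved in Section~\ref{sec:galois}, and Theorem~\ref{thm:igp} in Section~\ref{sec:igp}.

\section{Symplectic groups containing an $(n,p)$-pair}\label{sec:groups}

In this section $\ell$ is odd, and $G\subseteq\GSp(V)$ is a finite group containing an $(n,p)$-pair $x,y$.

\subsection{Reduction to almost simple groups}

The set of eigenvalues of $x$ is stable under $q$-th powers. It therefore consists of the $n$ distinct numbers $\zeta^{q^j}$, for some $\zeta$ of order~$p$, and $y$ permutes the eigenlines cyclically. Hence $\langle x,y\rangle$ is irreducible and $y^n$ is scalar. Since $x^{q-1}$ is a commutator and generates $\langle x\rangle$, we have $x\in[G,G]\subseteq\Sp(V)$.

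We shall use the following remark several times. A perfect subgroup of $\GSp(V)$ lies in $\Sp(V)$. If it is irreducible, then by Schur's lemma it preserves no nonzero symmetric form.

\begin{lem}\label{lem:tensor}
Let $V=U_1\otimes\dots\otimes U_s$ with $s\ge2$ and $\dim U_i\ge2$. Suppose that $x$ and $y$ permute the subalgebras $\End(U_i)$ of $\End(V)$ by conjugation. Then $s=2$, $n=4$, and $y$ interchanges the two factors.
\end{lem}

\begin{proof}
As $p>n>s$, the element $x$ normalises every $\End(U_i)$. It acts nontrivially on one of them, say the first. Because $p\nmid\dim U_1$, this action is conjugation by a unique $x_1\in\SL(U_1)$ of order~$p$.

Let $j\le s$ be the length of the $y$-orbit of the first factor. By uniqueness, $y^j$ conjugates $x_1$ to $x_1^{q^j}$. So $x_1$ has at least $n/j$ distinct eigenvalues, and
$$s\ge j\ge n/\dim U_1\ge2^{s-1}.$$
This forces $s=j=2$ and $\dim U_1=\dim U_2=2$.
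\end{proof}

\begin{lem}\label{lem:reduction}
Suppose that $n\ge4$ and that assertion~1 of Theorem~\ref{thm:gp} fails. Let $S$ be a minimal normal subgroup of $G^\proj$ and $R$ its preimage in~$G$. Then $R$ is irreducible, $S$ is the only minimal normal subgroup, and one of the following holds:
\begin{enumerate}[(i)]
\item $(n,p)=(4,5)$, $S\cong(\ZZ/2\ZZ)^4$ and $G^\proj/S\subseteq\Sp_4(\FF_2)\cong\Sym_6$;
\item $S$ is nonabelian simple, $G^\proj\subseteq\Aut(S)$, and $R'=[R,R]$ is quasisimple and irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $G$ is primitive. A system of imprimitivity with more than $n/2$ summands consists of $n$ lines. Since $p>n$, these are fixed by~$x$, so they are its eigenlines. Each eigenline is orthogonal to all eigenlines but one, namely that of the inverse eigenvalue. Then $G$ permutes the $n/2$ planes spanned by these pairs, and assertion~1 holds after all.

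By Clifford's theorem, $V$ is therefore an isotypic $R$-module. So $V=U\otimes W$, where $R$ spans $\End(U)$, and $G$ normalises both $\End(U)$ and $\End(W)$. As $R$ is not scalar, $\dim U\ge2$. Lemma~\ref{lem:tensor} gives $\dim W=1$, so $R$ is irreducible.

Suppose that $S$ is elementary abelian. The commutator defines a nondegenerate alternating form on~$S$, and representatives of the elements of $S$ form a basis of $\End(V)$. Hence $|S|=n^2$, and $n=2^a$ because $n$ is even. An element of $G$ centralising $S$ acts on $R$ through a homomorphism from $S$ to the scalars. By nondegeneracy it acts as an element of~$R$, so it lies in $R$ by Schur's lemma. Thus $G^\proj/S\subseteq\Sp_{2a}(\FF_2)$. The image of $x$ in this group has order $p$ and is conjugate to its $q$-th power, so it has at least $n$ eigenvalues. This gives $2^a\le2a$. Hence $a=2$, and then $p=5$.

Otherwise $R'$ is a central product of $s$ quasisimple groups permuted by~$G$. As $R'$ is irreducible, $V$ is a corresponding tensor product. If $s\ge2$, then Lemma~\ref{lem:tensor} gives $R'\subseteq\SL_2\otimes\SL_2$. This group preserves a symmetric form, which is impossible. So $s=1$. An element centralising $S$ centralises the perfect group~$R'$, and hence is scalar. This proves~(ii).

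In both cases $S$ contains its own centraliser in $G^\proj$, so it is the only minimal normal subgroup.
\end{proof}

\subsection{Groups of Lie type in characteristic $\ell$}

The reduction to minuscule representations in the next proof is taken from the proof of \cite[Theorem~2.2]{KLS}. Here $y$ need not lie in the simple group, so we must also allow for outer automorphisms.

\begin{prop}\label{prop:defining}
In case (ii) of Lemma~\ref{lem:reduction}, suppose that $S$ is of Lie type in characteristic~$\ell$, where ${}^2G_2(3)'\cong\PSL_2(8)$ is counted in characteristic~$2$. Then $R'$ is conjugate to $\Sp_n(F)$ for a finite field~$F$.
\end{prop}

\begin{proof}
The centre of $R'$ has order prime to~$\ell$. So $R'$ is a quotient of the simply connected version of~$S$ \cite[Theorem~5.1.4]{KL}. By Steinberg's theorem \cite[\S13]{St}, $V$ extends to the ambient algebraic group. All irreducible representations of $G_2$ are orthogonal \cite[Lemmas~78 and~79]{St}, so $S$ is not of type $G_2$ or~${}^2G_2$.

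Hence $R'$ is a quotient of $D(\FF_\ell)$, where $D$ is the Weil restriction to $\FF_\ell$ of a simply connected, absolutely almost simple group over a finite field~$F$. We use two facts from \cite[\S\S10, 11, 13]{St}.
\begin{itemize}
\item Restriction to $D(\FF_\ell)$ is a bijection from the irreducible representations of $D_{\Fbar_\ell}$ with $\ell$-restricted highest weight to the irreducible $\Fbar_\ell$-representations of $D(\FF_\ell)$.
\item $\Aut(S)$ is generated by inner, diagonal, graph and field automorphisms.
\end{itemize}
All these automorphisms are induced by algebraic automorphisms of~$D$; the field automorphisms permute the simple factors of $D_{\Fbar_\ell}$.

Let $\pi:D_{\Fbar_\ell}\to\GL(V)$ be the restricted representation extending~$V$, and let $H$ be its image. Take $g\in G$, and let $\alpha$ be an automorphism of $D$ which induces the same automorphism of~$S$. Then $\pi\circ\alpha$ and $g\pi g^{-1}$ are restricted, and they agree on the perfect group $D(\FF_\ell)$. So they are isomorphic, and by Schur's lemma they are equal. Thus $G$ normalises~$H$. The bijection also shows that $\pi$ is self-dual. Its invariant form is $R'$-invariant, so $H\subseteq\Sp(V)$. As in the proof of Lemma~\ref{lem:reduction}, Lemma~\ref{lem:tensor} now shows that $H$ is almost simple.

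Since $p\ge5$, the element $x$ induces an inner automorphism of~$H$. So $x\in\pm H$, and $x\in H$ because its order is odd. The centraliser of $x$ in $\GL(V)$ is a torus. Hence $x$ lies in a unique maximal torus $T$ of~$H$, and $y$ normalises~$T$. Thus $y$ induces an automorphism $w$ of the root system of~$H$, with $w^n=1$. We draw two conclusions.

First, $w$ acts on $T[p]\cong X_*(T)/pX_*(T)$ with the eigenvalue~$q$. Among the cyclotomic polynomials $\Phi_e$ with $e\mid n$, only $\Phi_n$ has the root $q$ modulo~$p$. So $w$ has a complex eigenvalue of order~$n$.

Secondly, $w$ permutes the weights of $V$ transitively, so they all have the same length. By Premet's theorem~\cite{Pre}, in odd characteristic and outside type~$G_2$ a restricted irreducible module has the same set of weights as in characteristic zero. Hence the highest weight of $V$ is minuscule.

Apart from the natural representation of $\Sp_n$, the symplectic minuscule representations are among the following \cite[Chapter~VIII, \S7]{Bou}:
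$$\begin{array}{c|cccc}
\text{type}& A_{2j-1}\ (j\ge3)& B_s\ (s\ge5)& D_s\ (s\ge6)& E_7\\ \hline
n& \binom{2j}{j}& 2^s& 2^{s-1}& 56
\end{array}$$
In the first case $\pm w$ is a permutation of $2j$ letters, so $n\le4j$. In the next two cases $w$ is a signed permutation of $s$ letters, so $n\le2s$. In the last case $\varphi(n)\le7$. Each of these inequalities is false. Therefore $H=\Sp(V)$, and $\pi$ is the natural representation of one simple factor of $D_{\Fbar_\ell}$. The claim follows.
\end{proof}

\subsection{The remaining simple groups}

\begin{prop}\label{prop:cross}
In case (ii) of Lemma~\ref{lem:reduction}, suppose that $S$ is not of Lie type in characteristic~$\ell$. Then assertion~3 of Theorem~\ref{thm:gp} holds.
\end{prop}

\begin{proof}
We regard $x$ and $y$ as elements of $\Aut(S)$. Recall that $4\le n\le p-1$.

{\em Groups of Lie type.} Let $S$ be of Lie type over a field with $Q=u^f$ elements, where $u\neq\ell$ is prime. (The Tits group is treated with the sporadic groups.) Let $S^*\subseteq\Aut(S)$ be the group of inner and diagonal automorphisms, and $o$ its index. The commutator subgroup of $\Aut(S)/S^*$ has order $1$ or~$3$. So $x\in S^*$, and $p$ divides~$|S|$. We use the Landazuri--Seitz lower bounds for~$n$ in the form of \cite[Table~5.3.A]{KL}.

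If $u=p$, these bounds exceed $p-1$ unless $S=\PSL_2(p)$. In that case $n\ge(p-1)/2$, and so $p\in\{n+1,2n+1\}$.

If $u\neq p$, then $x$ lies in a maximal torus $T$ of the ambient adjoint algebraic group. It is conjugate to $x^{q^o}$ by $y^o\in S^*$. Conjugate elements of $T$ are conjugate under the Weyl group. So some element of the Weyl group has the eigenvalue $q^o$ on $X_*(T)/pX_*(T)$. The order of a complex eigenvalue of such an element divides one of the degrees of the Weyl group, and hence is at most the Coxeter number~$c$. Therefore $q^o$ has order at most $c$ modulo~$p$, and
\begin{equation}\label{eq:coxeter}
n\le c\cdot o.
\end{equation}
The right hand side is $2f$ for $\PSL_2(Q)$. It is $2sf$ for $\PSL_s(Q)$ and $\PSU_s(Q)$ with $s\ge3$, and for $\PSp_{2s}(Q)$ with $Q$ odd. In general $o\le2f$, except for ${}^3D_4(Q)$ and $\mathrm{P}\Omega_8^+(Q)$, where $o=3f$ and $o=6f$; see \cite[Tables~5.1.A and~5.1.B]{KL}. Comparing \eqref{eq:coxeter} with the Landazuri--Seitz bounds leaves only
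\begin{gather*}
\PSL_2(4),\ \PSL_2(9),\ \PSL_3(2),\ \PSL_3(4),\ \PSL_4(2),\ \PSU_3(3),\ \PSU_3(4),\\
\PSU_4(2)\cong\PSp_4(3),\ \PSU_4(3),\ \PSU_5(2),\ \mathrm{P}\Omega_8^+(2),\ G_2(4),\ \mathrm{Sz}(8).
\end{gather*}
For all of these $p\le13$.

{\em Alternating groups.} Let $S=A_s$ and suppose that $p\ge17$. Then $s\ge17$ and $n<s$. By \cite[Propositions~5.3.5 and~5.3.6]{KL}, $V$ is the fully deleted permutation module. This module is orthogonal, which is impossible.

{\em Sporadic groups.} Here $x\in S$. Suppose that $p\ge17$. The lower bounds for $n$ in \cite[Proposition~5.3.8]{KL}, together with $n<p$, leave only the cases below. The last row, taken from~\cite{Atlas}, gives the order of the group induced on $\langle x\rangle$ by its normaliser in $\Aut(S)$. This order must be a multiple of the even number~$n$.
$$\begin{array}{c|ccccc}
S& M_{23},\,M_{24},\,\mathrm{Co}_2,\,\mathrm{Co}_3& J_1& J_3& J_3&\mathrm{Ru}\\ \hline
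p&23&19&17&19&29\\
n\ge&11&7&9&9&28\\
\text{order}&11&6&8&18&14
\end{array}$$
Only $S=J_3$ with $(n,p)=(18,19)$ survives. In $J_3$ itself the order is~$9$, so $y$ induces the outer automorphism. The centre of $R'$ has order at most~$2$, so $R'=J_3$. In odd characteristic, $J_3$ has irreducible representations of degree $18$ only for $\ell=3$. There are two of them, and the outer automorphism interchanges them~\cite{JLPW}. This is a contradiction.

{\em Small primes.} We are left with $p\le13$. Then $n\in\{4,6,10,12\}$ and $p$ divides~$|S|$. The irreducible representations of quasisimple groups in these degrees, outside the defining characteristic, are listed with their indicators in~\cite{HM}; see also \cite[Chapter~4]{BHR}. Keep the symplectic ones in odd characteristic for which $p$ divides~$|S|$. What remains is $\PSL_2(p)$, the simple groups in the table of Theorem~\ref{thm:gp}, and three further cases. These are $\PSL_2(13)$ with $(n,p)=(6,7)$, and $\PSL_2(25)$ and $\PSp_4(5)$ with $(n,p)=(12,13)$. All three violate~\eqref{eq:coxeter}.
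\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Let $n=2$. By Dickson's theorem, the irreducible group $G^\proj$ is dihedral, or is $\PSL_2(F)$ or $\PGL_2(F)$ with $|F|>3$, or is one of $A_4$, $\Sym_4$, $A_5$. These three possibilities give assertions 1, 2 and~3 respectively. For $n\ge4$, combine Lemma~\ref{lem:reduction} with Propositions~\ref{prop:defining} and~\ref{prop:cross}.

It remains to justify the description of $G^\proj$ in assertion~2. If $G$ normalises $\Sp_n(F)$, it normalises the $F$-span of this group, which is $M_n(F)$. By the Skolem--Noether theorem, $G\subseteq\Fbar_\ell^\times\cdot\GSp_n(F)$.
\end{proof}

\subsection{Eigenvalues in the exceptional groups}

Fix an injective homomorphism $\iota:\Fbar_\ell^\times\to\CC^\times$. We call $g\in\GL(V)$ {\em narrow} if $\iota$ maps its eigenvalues into an arc of the unit circle of less than~$180^\circ$. Scalar multiples of narrow elements are narrow.

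\begin{prop}\label{prop:narrow}
Let $n\ge4$ and $\ell\ge2n+1$. Suppose that $G$ satisfies neither assertion~1 nor assertion~2 of Theorem~\ref{thm:gp}. Then no narrow element of $G$ has $n$ distinct eigenvalues.
\end{prop}

\begin{proof}
Lemma~\ref{lem:reduction} and assertion~3 apply. The bound on $\ell$ excludes $A_7$ and $\mathrm{Suz}$, and shows that $\ell\nmid|G^\proj|$. Replace $G$ by $(\Fbar_\ell^\times G)\cap\Sp(V)$, which has the same projective image. Now $\ell\nmid|G|$, so the Brauer character $\chi$ of $V$ defined by $\iota$ is an ordinary irreducible character. It is real valued.

Suppose that $g\in G$ is narrow and has distinct eigenvalues. These come in inverse pairs, and none of them is~$\pm1$. The shortest arc containing them is stable under complex conjugation, so it is centred at $1$ or~$-1$. After replacing $g$ by $-g$ if necessary, the eigenvalues have arguments $\pm\theta_1,\dots,\pm\theta_m$ with
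$$0<\theta_1<\dots<\theta_m<90^\circ.$$
Let $e$ be the order of $g$ in $G^\proj$. As $g^e=\pm1$, the $\theta_j$ are either all even or all odd multiples of $180^\circ/e$. In particular
\begin{equation}\label{eq:order}
e\ge2n-1.
\end{equation}
We go through the possibilities for~$S$. Element orders and characters are taken from~\cite{Atlas}.

{\em The case $S=\PSL_2(p)$.} If $p=n+1$, then $e\le p+1<2n-1$, contrary to~\eqref{eq:order}. Let $p=2n+1$, so that $p\ge13$. The outer automorphism interchanges the two characters of degree $n$ of $\SL_2(p)$, so $G^\proj=S$. Now \eqref{eq:order} forces $e=p$, and $\pm g$ is conjugate to a power of~$x$. Its eigenvalues are $\exp(2\pi ia/p)$, with $a$ running through a coset of the squares in~$\FF_p^\times$, and their real parts all have the same sign. Exactly $n$ nonzero residues give a positive real part. So the set of squares must be $\{\pm1,\dots,\pm\frac{p-1}4\}$. But this set contains $2$ and $\frac{p-1}4$ and not their product.

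{\em The cases $S=A_6$ and $S=\PSU_3(4)$.} Each character of degree $4$ of $2.A_6$ has stabiliser $\Sym_6$ in $\Aut(A_6)$, so $e\le6$. In $\Aut(\PSU_3(4))$ one has $e\le16$. Both contradict~\eqref{eq:order}.

{\em The case $S=(\ZZ/2\ZZ)^4$.} Compute the trace of $g$ on $\End(V)$, in characteristic zero, in the basis indexed by~$S$. This expresses $\chi(g)^2$ as the sum of the values of a linear character of the centraliser $C_S(g)$. So $\chi(g)^2$ is zero or a power of~$2$. On the other hand, $G^\proj/S\subseteq\Sym_6$ and \eqref{eq:order} give $e\in\{8,10,12\}$. The possible angles, in degrees, are as follows:
$$\begin{array}{c|ccccccc}
\theta_1&22.5&18&36&15&15&45&30\\
\theta_2&67.5&54&72&45&75&75&60\\ \hline
\chi(g)^2&4+2\sqrt2&5+2\sqrt5&5&6+3\sqrt3&6&2+\sqrt3&4+2\sqrt3
\end{array}$$
None of these values is allowed.

{\em The remaining cases.} For $S=J_2$, the outer automorphism interchanges the two characters of degree $6$ of $2.J_2$, so $G^\proj=J_2$. The orders permitted by \eqref{eq:order} are then $e=12$ for $\PSU_3(3)$, $e\in\{12,15\}$ for~$J_2$, and $e=24$ for $\PSU_5(2)$ and $G_2(4)$.

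In all four cases, the irreducible character $\chi|_{R'}$ has values in $\QQ(\sqrt5)$. So for $\sigma\in\Gal(\Qbar/\QQ(\sqrt5))$ there is a unique linear character $\delta$ of $G/R'$ with $\chi^\sigma=\delta\chi$. Both $\chi$ and $\chi^\sigma$ are real, so $\delta=\overline{\delta}$ and $\delta(g)=\pm1$. If $\sigma$ raises the $2e$-th roots of unity to the power~$a$, it follows that all the numbers $\cos(a\theta_j)$ have the same sign. We may take $a=5$ when $e\in\{12,24\}$, and $a=11$ when $e=15$. Each choice leads to a contradiction.
\begin{itemize}
\item Let $e=12$, or let $e=24$ with even multiples. Then $15^\circ$ and $45^\circ$ both occur among the~$\theta_j$, and $\cos75^\circ>0>\cos225^\circ$.
\item Let $e=24$ with odd multiples. At least five of the six angles $j\cdot7.5^\circ$, with $j=1,3,\dots,11$, occur. The sign is positive for $j=1,9,11$ and negative for $j=3,5,7$.
\item Let $e=15$. The angles are $24^\circ,48^\circ,72^\circ$, or three of $12^\circ,36^\circ,60^\circ,84^\circ$. The sign is positive for $36^\circ,60^\circ,72^\circ$ and negative for the other four.\qedhere
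\end{itemize}
\end{proof}

\section{Galois representations with huge image}\label{sec:galois}

\subsection{Tame inertia weights}

Let $\psi_s:I_\ell\to\FF_{\ell^s}^\times$ be fundamental characters, chosen so that $\psi_{st}^{(\ell^{st}-1)/(\ell^s-1)}=\psi_s$. For a representation $\rho:G_\QQ\to\GL(V)$, the semisimplification of $\rho|_{I_\ell}$ is a sum of $n$ characters.

\begin{defi}\label{defi:weights}
We say that $\rho$ has {\em tame inertia weights at most $k$} if each of these $n$ characters can be written as
$$\psi_s^{\,a_0+a_1\ell+\dots+a_{s-1}\ell^{s-1}}\qquad\text{with }0\le a_j\le k.$$
We call $\rho$ {\em regular} if, moreover, the $n$ leading digits $a_{s-1}$ are distinct.
\end{defi}

Raising a character to the $\ell$-th power rotates its digits. So this agrees with \cite[Definition~3.2]{ADW2}, except that the weights may now repeat unless regularity is assumed. The next lemma replaces Lemma~3.3 and Proposition~3.4 of~\cite{ADW2}.

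\begin{lem}\label{lem:inertia}
Let $\ell>2k+1$, and suppose that a twist of $\rho$ by a power of the cyclotomic character has tame inertia weights at most~$k$. Let $\gamma\in I_\ell$ map to a topological generator of the tame quotient.
\begin{enumerate}[(a)]
\item For a suitable $\iota$, the element $\rho(\gamma)$ is narrow. If the twist is regular, then $\rho(\gamma)$ has $n$ distinct eigenvalues.
\item If $\rho(I_\ell)$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_h$ with $h<\ell$, then it stabilises each of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The elements $\psi_s(\gamma)$ are compatible generators of the groups $\FF_{\ell^s}^\times$. We may therefore define $\iota$ by
$$\iota(\psi_s(\gamma))=\exp\bigl(2\pi i/(\ell^s-1)\bigr).$$
At $\gamma$, the character in Definition~\ref{defi:weights} then takes the value $\exp(2\pi i\beta)$, where $\beta$ has the periodic expansion $0.\overline{a_{s-1}\dots a_0}$ in base~$\ell$. Hence
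$$0\le\beta\le\frac{k}{\ell-1}<\frac12.$$
Distinct leading digits give distinct values of~$\beta$. Undoing the twist only rotates the arc.

(b) Wild inertia acts trivially on the set of summands, because $h<\ell$. Suppose that $\gamma$ has a cycle of length $e\ge2$. The set of eigenvalues of $\rho(\gamma)$ on the sum of these $e$ summands is stable under multiplication by the $e$-th roots of unity. Such a set does not lie in an arc of less than~$180^\circ$. This contradicts~(a).
\end{proof}

\subsection{Proofs}

As in~\cite{ADW2}, we exclude induced representations by showing that the inducing field would lie in~$L_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) there are $n$ distinct weights in $\{0,\dots,k\}$. So $k\ge n-1$ and $\ell\ge2n+1$. In both cases $\ell\ge5$ and $\ell>n'$.

By (1), $\rho$ is tamely ramified at~$q$. A generator of $\rho(I_q)$ and the image of a Frobenius element form an $(n,p)$-pair. In particular $\rho|_{G_{\QQ_q}}$ is irreducible, and Theorem~\ref{thm:gp} applies to the image $G$ of~$\rho$.

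Suppose that assertion~1 holds. The stabiliser of $V_1$ is $G_L$ for a number field $L$ of degree $h\le n'$. By (1) and~(2), the images of inertia at $q$ and at the primes dividing $N_1$ have order prime to~$h!$. So these inertia groups stabilise every~$V_i$. The same holds at~$\ell$, by Lemma~\ref{lem:inertia}(b). Hence $L$ is unramified outside~$N_2$, and $L\subseteq L_0$. It follows that $q$ splits completely in~$L$, so $G_{\QQ_q}$ stabilises~$V_1$. This contradicts the irreducibility of $\rho|_{G_{\QQ_q}}$.

In case (b) assertion~3 is impossible, so assertion~2 holds. In case (a), Lemma~\ref{lem:inertia}(a) gives a narrow element of $G$ with distinct eigenvalues. Then assertion~2 holds by Proposition~\ref{prop:narrow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:system}]
Let $k\ge1$ be at least the difference between the largest and the smallest Hodge--Tate weight. By Fontaine--Laffaille theory \cite[Th\'eor\`eme~5.3]{FL}, for large $\ell$ a twist of $\rhobar_\lambda$ has tame inertia weights at most~$k$. It is regular if the Hodge--Tate weights are distinct. As in the previous proof, it is enough to exclude assertion~1 for all but finitely many~$\lambda$.

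Suppose that assertion~1 holds for infinitely many~$\lambda$. By Lemma~\ref{lem:inertia}(b), almost all of the corresponding fields are unramified outside the finite ramification set of the system. They have degree at most~$n'$. By Hermite's theorem, one field $L\neq\QQ$ occurs infinitely often.

By Jordan's theorem, some $\gamma\in G_\QQ$ has no fixed point on $G_\QQ/G_L$. Let $U$ be the kernel of this action. If $v$ is an unramified prime with Frobenius in~$\gamma U$, then its trace $a_v$ vanishes modulo infinitely many~$\lambda$, and so $a_v=0$. By Chebotarev's theorem, the trace of every $\rho_\lambda$ vanishes on~$\gamma U$. But for one member of the system, $\rho_\lambda(U)$ spans the full matrix algebra. This is a contradiction.
\end{proof}

\subsection{Sharpness of the bound}

We need a standard consequence of global duality. It is used again in Section~\ref{sec:igp}.

\begin{lem}\label{lem:grunwald}
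Let $A$ be a finite abelian subgroup of a group~$\Gamma$, and let $\rho_0:G_\QQ\to\Gamma$ be a homomorphism with open kernel whose image normalises~$A$. Let $M$ be the field cut out by the Cartier dual $A^*$ of the resulting Galois module. Let $\Sigma$ be a finite set of places, each of whose decomposition groups in $\Gal(M/\QQ)$ is cyclic or of order prime to~$|A|$. For $v\in\Sigma$, let $\rho_v:G_{\QQ_v}\to\Gamma$ be a continuous homomorphism with $\rho_v(\gamma)\in A\rho_0(\gamma)$ for all~$\gamma$.

Then there is a continuous homomorphism $\rho:G_\QQ\to\Gamma$, with $\rho(\gamma)\in A\rho_0(\gamma)$ for all~$\gamma$, whose restriction to $G_{\QQ_v}$ is $A$-conjugate to $\rho_v$ for each $v\in\Sigma$.
\end{lem}

\begin{proof}
We must show that $H^1(\QQ,A)\to\prod_{v\in\Sigma}H^1(\QQ_v,A)$ is surjective. By Poitou--Tate duality, it suffices to show that a class in $H^1(\QQ,A^*)$ which vanishes at all places outside $\Sigma$ also vanishes on~$\Sigma$. By Chebotarev's theorem, such a class is inflated from $\Gal(M/\QQ)$ and vanishes on every cyclic subgroup of it. It also vanishes on every subgroup of order prime to~$|A|$.
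\end{proof}

Fix a symplectic basis $e_1,f_1,\dots,e_m,f_m$, and let $T$ be the diagonal torus of $\Sp_n$. We record the following construction. Let $y\in\Sp_n$ permute the $n$ coordinate lines cyclically, let $q$ have order $n$ modulo~$p$, and let $\zeta$ be a root of unity of order~$p$. Then
\begin{equation}\label{eq:pair}
x(y^je_1)=\zeta^{q^{-j}}\,y^je_1\qquad(0\le j<n)
\end{equation}
defines an element $x$ of order $p$ with $yxy^{-1}=x^q$. It lies in~$T$, because $y^m$ interchanges the lines of $e_j$ and~$f_j$, and $q^m\equiv-1\pmod p$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We construct a monomial representation, first fixing its behaviour at $\ell$ and then at~$q$.

Put $P_j=\langle e_j,f_j\rangle$. As $\ell\equiv1\pmod4$, the quaternion group $Q_8$ is a monomial subgroup of $\SL_2(\FF_\ell)$. So $W=Q_8\wr\Sym_m$ is a monomial subgroup of $\Sp_n(\FF_\ell)$. Let $\tau\in W$ act on $P_1$ by an antidiagonal element of~$Q_8$, and interchange $P_2$ and~$P_3$. If $m$ is odd, let it also interchange $P_4$ and~$P_5$. On the other planes let it be the identity. Then $\tau$ has order~$4$.

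Let $\xi$ generate $\FF_\ell^\times$, and write the mod $\ell$ cyclotomic character of $G_{\QQ_\ell}$ as $\gamma\mapsto\xi^{\nu(\gamma)}$. The group $Q_8$ has a generic Galois extension over~$\QQ$ \cite[\S6.1]{JLY}. Hence so does~$W$, and every Grunwald problem for $W$ is solvable \cite[\S\S3 and~5]{Sal}. Thus there is a surjection $\rho_0:G_\QQ\to W$ whose restriction to $G_{\QQ_\ell}$ is~$\tau^\nu$.

Put $\kappa=(\ell-1)/4$, so that $\kappa>m+2$. We can choose $g\in T(\FF_\ell)\tau$, diagonalisable over $\FF_\ell$, with the following eigenvalues:
\begin{itemize}
\item $\xi^{\pm\kappa}$ on $P_1$;
\item $\xi^{\pm\kappa\pm b}$ on each pair of interchanged planes;
\item $\xi^{\pm c}$ on each remaining plane.
\end{itemize}
The integers $b$ and $c$ can be chosen freely for each pair and each plane. For the first claim take all $b=0$ and all $c=\kappa$. The exponents then lie in an interval of length $2\kappa=(\ell-1)/2$. For the second claim take $b=1,2$ and $c=1,2,\dots$ in turn. The exponents are then distinct and lie in an interval of length $2\kappa+4=(\ell+7)/2$.

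Apply Lemma~\ref{lem:grunwald} with $A=T(\FF_\ell)$ and $\Sigma=\{\ell\}$. This is possible because $\ell$ splits completely in $\QQ(\zeta_{\ell-1})$ and $\rho_0(G_{\QQ_\ell})$ is cyclic. We obtain a monomial representation $\rho_1$ whose restriction to $G_{\QQ_\ell}$ is conjugate to~$g^\nu$. It satisfies~(3), with a regular twist in the second case.

Let $N_2$ be the product of the primes other than $\ell$ at which $\rho_1$ ramifies. Choose a prime $p\equiv1\pmod n$ with $p>2n+1$ and $p\nmid N_2\ell$. The action of $\rho_1$ on the coordinate lines cuts out a field $M$ with Galois group $B=(\ZZ/2\ZZ)\wr\Sym_m$. Since $m\ge4$, the normal closure $B_0$ of the image of $\tau$ contains $[B,B]$. By construction, $\tau$ has the same image in $B/[B,B]\cong(\ZZ/2\ZZ)^2$ as an $n$-cycle $w\in B$. Hence $w\in B_0$.

The field $L_0(\zeta_p)$ is unramified at~$\ell$, so $B_0$ fixes $M\cap L_0(\zeta_p)$. Also $L_0$ is unramified at~$p$. By Chebotarev's theorem there is a prime $q\nmid N_2\ell$ which has Frobenius $w$ in~$M$, splits completely in~$L_0$, and has order $n$ modulo~$p$.

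Put $y=\rho_1(\Frob_q)$ and define $x$ by~\eqref{eq:pair}. Apply Lemma~\ref{lem:grunwald} to $\rho_1$ with $A=T(\Fbar_\ell)[p]$ and $\Sigma=\{\ell,q\}$; the Galois group acts on $A^*$ through a group of order prime to~$p$. At $\ell$ keep~$\rho_1$. At $q$ take the tame homomorphism which sends a generator of inertia to $x$ and Frobenius to~$y$. The resulting representation $\rho$ satisfies (1) and~(3).

Let $N_1$ be the product of the primes not dividing $N_2q\ell$ at which $\rho$ ramifies. At these primes the image of inertia lies in the $p$-group~$A$, so (2) holds. The image of $\rho$ is monomial, hence not huge.
\end{proof}

\section{Application to the inverse Galois problem}\label{sec:igp}

In~\cite{DW} and~\cite{ADW1}, places of residue degree $d$ are found by means of a cyclic subfield of the coefficient field. We instead prescribe the completion of the coefficient field at one auxiliary prime~$r$. Chebotarev's theorem then transfers this information from $r$ to a positive density of primes~$\ell$.

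Lifts with a prescribed coefficient ring go back to Ramakrishna~\cite{Ram}. They have been combined with potential automorphy to construct compatible systems before, for instance in~\cite{BCE}.

\subsection{Lifting and potential automorphy}

Let $r$ be a prime and $\cO=W(\FF_{r^d})$, with field of fractions $\QQ_{r^d}$. We quote two theorems. The first is \cite[Theorem~A]{FKP}, in the case where the given local lifts are smooth points. In that case the coefficient ring need not be enlarged; see the remarks following that theorem and \cite[\S1.3]{FKP}.

\begin{thm}[Fakhruddin, Khare, Patrikis]\label{thm:FKP}
Let $\bG$ be a smooth group scheme over $\cO$ with split reductive identity component $\bG^0$ and finite \'etale component group. Let $\bG^\der$ be the derived group of~$\bG^0$. Assume that $r$ is sufficiently large in terms of the root datum and the number of components.

Let $\rhobar:G_\QQ\to\bG(\FF_{r^d})$ be continuous and unramified outside a finite set $\Sigma\ni r$. Let $\mu$ be a geometric lift to $\cO$ of $\rhobar\bmod\bG^\der$. Assume the following.
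\begin{enumerate}[(i)]
\item The fixed space of complex conjugation on $\mathrm{Lie}(\bG^\der)$ has the dimension of the flag variety.
\item The restriction of $\rhobar$ to $\rhobar^{-1}(\bG^0)\cap G_{\QQ(\zeta_r)}$ is absolutely irreducible.
\item For $v\in\Sigma$ we are given a lift $\rho_v:G_{\QQ_v}\to\bG(\cO)$ of $\rhobar|_{G_{\QQ_v}}$ of type~$\mu$, and $\rho_r$ is crystalline with regular Hodge--Tate cocharacter.
\item Each $\rho_v$ is a formally smooth point of the generic fibre of the lifting ring of type~$\mu$. For $v=r$ this means the crystalline lifting ring of the given Hodge type.
\end{enumerate}
Then $\rhobar$ has a finitely ramified lift $\rho:G_\QQ\to\bG(\cO)$ of type $\mu$ whose image contains the kernel of $\bG^\der(\cO)\to\bG^\der(\FF_{r^d})$. For each $v\in\Sigma$, the restriction $\rho|_{G_{\QQ_v}}$ lies on the same irreducible component of that generic fibre as~$\rho_v$.
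\end{thm}

The second is a special case of \cite[Theorem~C]{BLGGT}.

\begin{thm}[Barnet-Lamb, Gee, Geraghty, Taylor]\label{thm:BLGGT}
Let $r\ge2(n+1)$, and let $\rho:G_\QQ\to\GSp_n(\Qbar_r)$ be continuous and finitely ramified, with odd multiplier. Assume that $\rho|_{G_{\QQ_r}}$ is potentially diagonalisable with distinct Hodge--Tate weights, and that $\rhobar|_{G_{\QQ(\zeta_r)}}$ is irreducible. Then $\rho$ belongs to a weakly compatible system. This system is strictly compatible: at each prime~$v$, the Frobenius semisimple Weil--Deligne representation is independent of $\lambda\nmid v$.
\end{thm}

A crystalline representation is potentially diagonalisable, by definition, if it lies on the same irreducible component of the crystalline lifting ring as a sum of characters.

\subsection{Representations with prescribed $r$-adic image}

Write $\Delta$ for the kernel of $\Sp_n(\cO)\to\Sp_n(\FF_{r^d})$, and fix $i\in\Qbar_r$ with $i^2=-1$.

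\begin{prop}\label{prop:radic}
Let $p\equiv1\pmod n$ be a prime, and let $r\equiv1\pmod p$ be a prime which is sufficiently large in terms of~$n$. There are a prime $q\neq r$ of order $n$ modulo $p$ and representations $\rho^+,\rho^-:G_\QQ\to\GSp_n(\Qbar_r)$ with the following properties.
\begin{enumerate}[(a)]
\item Both satisfy the hypotheses of Theorem~\ref{thm:BLGGT} and have multipliers of finite order.
\item Both images contain $\Delta$, and $\rho^\pm(I_q)$ has order~$p$.
\item The image of $\rho^+$ lies in $\langle i\rangle\cdot\Sp_n(\cO)$.
\item The image of $\rho^-$ lies in $\GSp_n(\cO)$, and some value of its multiplier is not a square in~$\cO$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\langle z\rangle$ be the constant cyclic group of order~$4$, and put
$$\bG^+=(\Sp_n\times\langle z\rangle)/\langle(-1,z^2)\rangle,\qquad\bG^-=\GSp_n.$$
Over $\cO[i]$ we embed $\bG^+$ in $\GSp_n$ by $z\mapsto i$. The second component of $\bG^+$ is there to accommodate complex conjugation when $i\notin\cO$.

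{\em Step 1: representations with finite image.} Let $y\in\Sp_n(\ZZ)$ be given by
$$e_1\mapsto\dots\mapsto e_m\mapsto f_1\mapsto\dots\mapsto f_m\mapsto-e_1.$$
Then $y^n=-1$, and $zy^m\in\bG^+(\cO)$ is an involution commuting with~$y$.

Choose a prime $u\neq p$ which splits completely in $\QQ(\zeta_{4n},r^{1/2n})$. Let $\phi:G_\QQ\to\ZZ/2n\ZZ$ be a surjective character of conductor~$u$. It is even, and it is trivial on $G_{\QQ_r}$. Let $\eta:G_\QQ\to\ZZ/2\ZZ$ be the character of an imaginary quadratic field in which $r$ splits and $p$ is unramified. Define $\rho_0^\pm:G_\QQ\to\bG^\pm(\cO)$ by
$$\rho_0^+=y^\phi(zy^m)^\eta,\qquad\rho_0^-=y^\phi.$$

The fields cut out by $\phi$ and $\eta$ and the field $\QQ(\zeta_p)$ are linearly disjoint. So there is a prime $q\nmid r(r^d-1)$, unramified in these fields and of order $n$ modulo~$p$, with $\phi(\Frob_q)=1$ and $\eta(\Frob_q)=0$. Choose also a prime $t\nmid uqr(r^d-1)$ with $\phi(\Frob_t)=0$.

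Let $A^\pm$ be the group of diagonal matrices in $(\bG^\pm)^0(\cO)$ of order dividing $r^d-1$. As $p\mid r-1$, it contains the element $x$ of~\eqref{eq:pair}. Its Cartier dual is unramified at $r$, $q$ and~$t$. Lemma~\ref{lem:grunwald} therefore lets us modify $\rho_0^\pm$ to a homomorphism $\rho_1^\pm:G_\QQ\to\bG^\pm(\cO)$ with finite image and, up to conjugation, with the following restrictions.
\begin{itemize}
\item At $r$, both are trivial.
\item At $q$, both are tame, and send a generator of inertia to $x$ and Frobenius to~$y$.
\item Complex conjugation maps to $zy^m$ under $\rho_1^+$. Under $\rho_1^-$ it maps to the involution fixing all $e_j$ and negating all~$f_j$.
\item At $t$, the representation $\rho_1^-$ is unramified and sends Frobenius to an element of $A^-$ whose multiplier is not a square.
\end{itemize}

{\em Step 2: lifting.} We apply Theorem~\ref{thm:FKP} to the reduction of $\rho_1^\pm$, with $\mu=\rho_1^\pm\bmod\Sp_n$.

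Complex conjugation acts as an involution of multiplier~$-1$. Its centraliser in $\Sp_n$ is $\GL_m$, of dimension~$m^2$, so (i) holds. The field cut out by $\rho_1^\pm$ is unramified at~$r$, so it is linearly disjoint from $\QQ(\zeta_r)$. The image of the group in (ii) therefore contains an $(n,p)$-pair, and (ii) holds.

At the primes $v\neq r$ where $\rho_1^\pm$ ramifies, let $\rho_v$ be the restriction of~$\rho_1^\pm$. Its image is finite, so $H^0(G_{\QQ_v},\mathrm{ad}\,\rho_v(1))=0$ in characteristic zero. By local duality $\rho_v$ is unobstructed, and hence a smooth point. At $r$, let $\rho_r$ act on $e_j$ and $f_j$ by $\chi_r^{(r-1)j}$ and $\chi_r^{-(r-1)j}$, where $\chi_r$ is the $r$-adic cyclotomic character. This is a regular crystalline lift of the trivial representation. It is a smooth point, because generic fibres of crystalline lifting rings are smooth \cite[\S3.3]{BG}. So (iii) and (iv) hold.

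Let $\rho^\pm$ be the resulting lift, viewed in $\GSp_n(\Qbar_r)$. It has the same multiplier as~$\rho_1^\pm$, and (c) and (d) are clear. The component through the smooth rational point $\rho_r$ is geometrically irreducible. It therefore maps into a single component of the crystalline lifting ring for $\GL_n$ over~$\Qbar_r$. Hence $\rho^\pm|_{G_{\QQ_r}}$ is potentially diagonalisable, and (a) follows.

Finally, the inertial type at $q$ is constant on components. So inertia acts on the Weil--Deligne representation of $\rho^\pm$ at $q$ through a group of order~$p$. The Weil group then acts irreducibly, and the monodromy operator vanishes. This proves~(b).
\end{proof}

\subsection{Proof of the application}

We first explain how traces distinguish the groups in question. Write $\varepsilon(g)$ for the multiplier of~$g$.

\begin{lem}\label{lem:traces}
Let $\ell$ be odd, let $F\subset\Fbar_\ell$ be a finite field, and let $G$ be a group with $\Sp_n(F)\subseteq G\subseteq\Fbar_\ell^\times\cdot\GSp_n(F)$.
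\begin{enumerate}[(a)]
\item The elements $\tr(g)^2/\varepsilon(g)$, for $g\in G$, generate~$F$.
\item One has $G^\proj=\PSp_n(F)$ if and only if all the elements $\tr(g)/\sqrt{\varepsilon(g)}$ lie in~$F$.
\item If all $\tr(g)$ lie in $F$, then $G\subseteq\GSp_n(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantity $\tr(g)^2/\varepsilon(g)$ is unchanged by scalars, so it lies in~$F$. On $\Sp_n(F)$ it takes every square value, and the squares generate~$F$. This proves~(a). Since $\Sp_n(F)$ spans the matrix algebra, each of its cosets in $G$ contains an element of nonzero trace. Parts (b) and (c) follow by considering such elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:igp}]
Choose a prime $p\equiv1\pmod n$ which exceeds $2n+1$ and is unramified in~$\Omega$. Then $\Omega$ and $\QQ(\zeta_p)$ are linearly disjoint. So there is a large prime $r\equiv1\pmod p$ with Frobenius class $C$ in~$\Omega$. Fix an embedding $\Qbar\subset\Qbar_r$, and let $\sigma\in G_{\QQ_r}\subset G_\QQ$ be a lift of Frobenius.

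{\em Step 1: the residual images are huge.} Let $\rho$ be one of the representations $\rho^\pm$ of Proposition~\ref{prop:radic}, and let $\varepsilon$ be its multiplier. By Theorem~\ref{thm:BLGGT}, $\rho$ belongs to a strictly compatible system $(\rho_\lambda)_\lambda$. Its coefficients lie in a number field $E\subset\Qbar$, which we enlarge to contain the square roots of the values of~$\varepsilon$. Comparing Frobenius polynomials gives $\rho_\lambda\cong\rho_\lambda^\vee\otimes\varepsilon$.

Let $\lambda\nmid2pq$. By strict compatibility, $\rho_\lambda(I_q)$ and $\rhobar_\lambda(I_q)$ have order~$p$. So $\rho_\lambda$ and $\rhobar_\lambda$ are irreducible already on~$G_{\QQ_q}$. The sign of the pairing $\rho_\lambda\otimes\rho_\lambda\to\varepsilon$ is therefore determined by the Weil--Deligne representation at~$q$. The pairing is alternating for~$\rho$, and hence for~$\rho_\lambda$. The stable lattice is unique up to scaling, so $\rhobar_\lambda$ is symplectic with multiplier~$\overline{\varepsilon}$.

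The image of $\rho$ contains~$\Delta$, so $\rho$ is irreducible on every open subgroup. By Corollary~\ref{cor:system}, for almost all $\lambda$ the image of $\rhobar_\lambda$ is conjugate to a group as in Lemma~\ref{lem:traces}.

{\em Step 2: the fields at $r$.} For a prime $v\neq r$ outside the ramification set of the system, let $a_v$ be the trace of Frobenius and put $\varepsilon_v=\varepsilon(\Frob_v)$. Define subfields of $E$ by
$$K_1=\QQ(a_v^2/\varepsilon_v:v),\qquad K_2=\QQ(a_v/\sqrt{\varepsilon_v}:v),\qquad K_3=\QQ(a_v:v).$$
Put $d_j=[K_j\QQ_r:\QQ_r]$. Frobenius elements are dense, so $K_j\QQ_r$ is generated by the values of the corresponding expression on the whole image of~$\rho$.

For $b\in\cO$, the group $\Delta$ contains the element which acts by $\left(\begin{smallmatrix}1+r^2b&rb\\ r&1\end{smallmatrix}\right)$ on $\langle e_1,f_1\rangle$ and trivially on the orthogonal complement. Its trace is $n+r^2b$. Hence every $K_j\QQ_r$ contains~$\QQ_{r^d}$. Moreover $\Delta$ spans the matrix algebra, so each of its cosets contains an element of nonzero trace. Parts (c) and (d) of Proposition~\ref{prop:radic} now show that the fields $K_j\QQ_r$ are unramified over~$\QQ_r$, and that
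\begin{equation}\label{eq:degrees}
d_1=d_2=d\quad\text{for }\rho^+,\qquad\qquad d_1=d_3=d,\ \ d_2=2d\quad\text{for }\rho^-.
\end{equation}
Thus $d_j$ is the least positive integer such that $\sigma^{d_j}$ fixes $K_j$ pointwise.

{\em Step 3: passing from $r$ to $\ell$.} Let $\Omega'$ be a finite Galois extension of $\QQ$ containing $\Omega$ and the fields $E$ for both signs. Let $C'$ be the conjugacy class of $\sigma|_{\Omega'}$; it lies above~$C$. Let $\ell$ be unramified in $\Omega'$ with Frobenius class~$C'$. Choose a place $\lambda\mid\ell$ of $\Omega'$ whose Frobenius is $\sigma|_{\Omega'}$. The residue field of $K_j$ at $\lambda$ is then $\FF_{\ell^{d_j}}$.

Finitely many of the given generators suffice to generate~$K_j$. For almost all~$\lambda$, their reductions generate this residue field. The remaining generators with $v\neq\ell$ are $\lambda$-integral and reduce into it. By Chebotarev's theorem, the three residue fields are therefore generated by the values of $\tr(g)^2/\varepsilon(g)$, of $\tr(g)/\sqrt{\varepsilon(g)}$ and of $\tr(g)$ on the image of~$\rhobar_\lambda$.

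Now apply Lemma~\ref{lem:traces} and~\eqref{eq:degrees}. For both signs, $F=\FF_{\ell^d}$. The projective image of $\rhobar^+_\lambda$ is $\PSp_n(\FF_{\ell^d})$, and that of $\rhobar^-_\lambda$ is $\PGSp_n(\FF_{\ell^d})$. Moreover, the image $G$ of $\rhobar^-_\lambda$ lies in $\GSp_n(\FF_{\ell^d})$.

Finally, twist $\rhobar^-_\lambda$ by a surjective character $G_\QQ\to\FF_{\ell^d}^\times$ whose conductor is a prime at which $\rhobar^-_\lambda$ is unramified. Inertia at that prime maps onto the scalars. So the image of the twist is $\FF_{\ell^d}^\times\cdot G=\GSp_n(\FF_{\ell^d})$.
\end{proof}

\end{document}
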